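\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE \bf Online prediction with improper and approximate batch learners}\\[2mm]
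Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every efficient agnostic learner, proper or not, yields an efficient online predictor for adversarial labels if the contexts are known in advance. This removes the restriction to proper learning from the theorem of Kakade and Kalai. The main result states that any computable upper bound on the best empirical fit gives a predictor whose regret is the mean of that bound under random labels. No convexity or stability is required. In particular, empirical risk minimization up to the statistical error suffices for the minimax order of regret. For a black-box learner with excess risk of order $\sqrt{d/m}$ on $m$ examples we obtain regret of order $d^{1/3}T^{2/3}$ and prove that this is optimal. The conversion is extended to smoothed contexts and, with a slower rate, to independent contexts from an unknown distribution.
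\end{abstract}

\section{Introduction}\label{sec_intro}

Reductions to batch learning are a principal source of efficient online algorithms for large function classes. For arbitrary contexts no efficient reduction exists (cf.\ \cite{blum}, \cite{hazankoren}). Kakade and Kalai \cite{kk} found one for the transductive model, in which the contexts are known in advance and only the labels are adversarial. Their theorem concerns \emph{proper} learning: the batch algorithm has to return a member of the class, and it is run until it minimizes the empirical risk. Efficient learnability, however, is usually defined through \emph{improper} learners, which may return any hypothesis, and the two notions differ (cf.\ \cite{pitt}). Whether efficient improper agnostic learning implies efficient transductive online learning has, to our knowledge, remained open. We prove that it does.

The reduction of \cite{kk} has been refined in several directions. The optimal regret was reached in \cite{cbs} and \cite{rss}. Contexts which can be simulated are treated in \cite{rs15} and \cite{simulators}, and smoothed contexts in \cite{bdgr} and \cite{hhsy}. For independent contexts from an unknown distribution, a model going back to \cite{lazaric}, oracle-efficient algorithms were given in \cite{wss} and recently in \cite{buzaglo} and \cite{vbrs}. These works optimize over the class itself or over a fixed convex relaxation. The optimal value of such a problem changes by at most $2$ when one label is flipped. The value reached by an improper or approximate learner has no such stability, and this is the obstacle we have to remove.

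We use the following model. Let $\sX$ be a Borel space and $\sF$ a class of measurable functions $f:\sX\to[-1,1]$. In round $t=1,\dots,T$, the predictor sees a context $X_t\in\sX$ and announces $\hat Y_t\in[-1,1]$. An adversary who knows the past, $X_t$ and $\hat Y_t$ then chooses a label $Y_t\in[-1,1]$. The regret is
\begin{equation}\label{def_regret}
\Reg_T:=\sup_{f\in\sF}\sum_{t=1}^T Y_t\big(f(X_t)-\hat Y_t\big).
\end{equation}
For binary labels and functions, $\Reg_T/2$ is the expected excess number of mistakes made by a random guess with mean $\hat Y_t$. Bounds on \eqref{def_regret} also cover arbitrary convex $1$-Lipschitz losses, by taking $-Y_t$ to be a subgradient of the loss at $\hat Y_t$. Batch learners are measured on the same scale.

\begin{defi}\label{def_learner}
Let $D$ be a distribution on $\sX\times\{\pm1\}$. A randomized algorithm which maps $m$ labeled examples to a function $h:\sX\to[-1,1]$ is an \emph{$(m,\eps)$-learner for $D$} if, on $m$ independent examples from $D$,
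\[
\E\int y\,h(x)\,dD(x,y)\ \ge\ \sup_{f\in\sF}\int y\,f(x)\,dD(x,y)-\eps .
\]
It is \emph{distribution-free} if this holds for all $D$.
\end{defi}

Nothing is assumed about the form of $h$. Our results are of three kinds.
\begin{itemize}
\item We characterize the regret attainable by efficient transductive predictors. As a consequence, empirical risk minimization (ERM) may be improper and may have a relative error of the order of the statistical error, without affecting the order of the regret.
\item We convert any distribution-free $(m,\eps)$-learner into a predictor with regret at most $\eps T+m+1$, and show that the resulting rate is optimal among black-box conversions.
\item We extend the conversion to smoothed contexts, and to independent contexts with unknown distribution. In the latter case the learner only has to work for that one marginal distribution.
\end{itemize}

Section \ref{sec_main} contains the main result, Theorem \ref{thm_main}, its applications and a comparison with earlier conversions. Smoothed contexts are the subject of Section \ref{sec_smooth}, and unknown distributions that of Section \ref{sec_unknown}. Section \ref{sec_conclusion} concludes. The longer proofs are collected in the Appendix.

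Some notation is needed throughout. We write $x_{s:t}=(x_s,\dots,x_t)$ and $[p]:=\max\{-1,\min\{p,1\}\}$. By $\sA_t$ we denote the $\sigma$-algebra generated by the first $t$ rounds, including all random numbers used in them. The variables $\xi_1,\xi_2,\dots$ are independent uniform signs, independent of everything else, and
\[
\Rad_T(\sF):=\E\sup_{f\in\sF}\sum_{t=1}^T\xi_t f(X_t).
\]
To avoid questions of measurability, function classes are taken to be countable. A function $g$ of labels $b\in\{\pm1\}^n$ is always extended to $z\in[-1,1]^n$ by
\begin{equation}\label{def_extension}
g(z):=\E g(b_1,\dots,b_n),\qquad b_i\in\{\pm1\}\text{ independent with }\E b_i=z_i .
\end{equation}
The extension is affine in each $z_i$.

\section{A regret bound from arbitrary certificates and application to batch learners}\label{sec_main}

All that we use of a batch algorithm is an upper bound on the best fit in $\sF$.

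\begin{defi}\label{def_cert}
A \emph{certificate} of length $n$ and size $B$ is a randomized algorithm $V$ which maps $(x,b)\in\sX^n\times\{\pm1\}^n$ to a number in $[-B,B]$ such that $v(x,b):=\E V(x,b)$ satisfies
\begin{equation}\label{eq_cert}
v(x,b)\ \ge\ \sup_{f\in\sF}\sum_{i=1}^n b_if(x_i).
\end{equation}
\end{defi}

Taking expectations in \eqref{eq_cert} for each fixed $f$ shows that the inequality persists for the extension \eqref{def_extension}, that is, for all $b\in[-1,1]^n$. In this section the contexts satisfy the following condition.

\begin{assum}\label{ass_sim}
For every $t$, the future contexts $X_{t+1:T}$ are conditionally independent of $\sA_t$ given $X_{1:t}$, and the predictor can sample from their conditional law.
\end{assum}

This covers the transductive model, where $X_{1:T}$ is a known deterministic sequence, and independent contexts from a distribution which can be sampled. Under Assumption \ref{ass_sim}, the labels $Y_t=\xi_t$ force $\E\Reg_T=\Rad_T(\sF)$ on every predictor.

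Our predictors first compute a real number $P_t$, which may lie far outside $[-1,1]$. They announce $\hat Y_t=[P_t]$ and, instead of $Y_t$, record
\begin{equation}\label{def_z}
Z_t:=\begin{cases}0,& Y_t\,(P_t-[P_t])>0,\\ Y_t,&\text{otherwise.}\end{cases}
\end{equation}
A label is thus discarded when $P_t$ overshoots in the correct direction. This is the update rule of the hinge loss. It also appears in reductions from constrained to unconstrained online optimization (cf.\ \cite{co}, \cite{cutkosky}).

\begin{lem}\label{lem_drop}
For arbitrary real $P_1,\dots,P_T$, it holds that
\[
\Reg_T\le\sup_{f\in\sF}\sum_{t=1}^TZ_tf(X_t)-\sum_{t=1}^TZ_tP_t .
\]
\end{lem}
\begin{proof}
We show $Y_t(a-[P_t])\le Z_t(a-P_t)$ for all $a\in[-1,1]$. In the first case of \eqref{def_z} we have $[P_t]=\sgn(Y_t)$, so the left side is nonpositive and the right side is zero. In the second case the inequality reads $Y_t(P_t-[P_t])\le0$, which holds.
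\end{proof}

Given a certificate $V$ of length $T$ and $N\in\N$, we define $P_t$ as the average of $N$ independent repetitions of the following experiment.
\begin{enumerate}
\item Draw $X'_{t+1:T}$ from the conditional law of $X_{t+1:T}$ given $X_{1:t}$.
\item Draw independent signs $b_s$, with mean $Z_s$ for $s<t$ and mean $0$ for $s>t$.
\item Run $V$ on the contexts $(X_{1:t},X'_{t+1:T})$, once with $b_t=1$ and once with $b_t=-1$. Return half of the first output minus half of the second.
\end{enumerate}

\begin{thm}\label{thm_main}
\begin{enumerate}
\item[(i)] Let Assumption \ref{ass_sim} hold and let $V$ be a certificate of length $T$ and size $B$. Then the above predictor makes $2N$ calls to $V$ per round and satisfies, for every adversary,
\[
\E\Reg_T\ \le\ \E\,v(X_{1:T},\xi_{1:T})+\frac{BT}{\sqrt N}.
\]
Here \eqref{eq_cert} is only needed for $x=X_{1:T}$.
\item[(ii)] Conversely, let $x\in\sX^T$ be fixed. If a predictor has $\E\Reg_T\le R$ on $x$ for every label sequence $b\in\{\pm1\}^T$, then one run of it computes a certificate at $x$ with $\E\,v(x,\xi_{1:T})=R$.
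\end{enumerate}
\end{thm}

With $N=\lceil B^2T^2\rceil$ the last term in (i) is at most $1$. Up to this additive constant, the best transductive regret attainable in polynomial time therefore equals the smallest mean of a certificate of polynomial size and running time. Part (i) remains true if only the list of contexts is known and the adversary chooses their order adaptively. One then fills in the coordinates of $v(x,\cdot)$ in the order in which they are requested.

\subsection{Application to approximate and improper empirical risk minimization}

Let $\sH$ be a second class of functions with values in $[-1,1]$, and let $\alpha,\eps\in[0,1]$, $\alpha>0$. An \emph{$(\sH,\alpha,\eps)$-oracle} maps $(x,b)\in\sX^n\times\{\pm1\}^n$ to a possibly random $h\in\sH$ with
\begin{equation}\label{eq_oracle}
\E\sum_{i=1}^nb_ih(x_i)\ \ge\ \alpha\sup_{f\in\sF}\sum_{i=1}^nb_if(x_i)-\eps n .
\end{equation}
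Exact ERM is the case $\sH=\sF$, $\alpha=1$, $\eps=0$.

\begin{cor}\label{cor_erm}
Under Assumption \ref{ass_sim}, there is a predictor which makes $O(T^4/\alpha^2)$ calls per round to an $(\sH,\alpha,\eps)$-oracle and satisfies
\[
\E\Reg_T\le\frac{\Rad_T(\sH)+\eps T}{\alpha}+1 .
\]
\end{cor}
\begin{proof}
By \eqref{eq_oracle}, $V:=\alpha^{-1}\big(\sum_ib_ih(x_i)+\eps T\big)$ is a certificate of size $2T/\alpha$. Since $h\in\sH$, its mean under random labels is at most $(\Rad_T(\sH)+\eps T)/\alpha$. Now apply Theorem \ref{thm_main}(i).
\end{proof}

If $\sH$ is binary with VC dimension $d\ge1$, then $\Rad_T(\sH)\le C\sqrt{dT}$ with a universal $C$ (cf.\ \cite{vw}). The accuracy $\eps=\sqrt{d/T}$, which is what batch learning from $T$ examples calls for, thus gives regret $O(\sqrt{dT})$ for constant $\alpha$. Note that the regret is measured against the full optimum in $\sF$ even if $\alpha<1$.

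\subsection{Application to agnostic learners}

A learner in the sense of Definition \ref{def_learner} need not take its values in a small class. It may, for instance, memorize its sample. This costs at most one unit of regret per example.

\begin{cor}\label{cor_pac}
Under Assumption \ref{ass_sim}, there is a predictor which makes $O(T^4)$ calls per round to a distribution-free $(m,\eps)$-learner, $\eps\le2$, and satisfies
\[
\E\Reg_T\le\eps T+m+1 .
\]
\end{cor}
\begin{proof}
Given $(x,b)$, draw $m$ indices independently and uniformly from $\{1,\dots,T\}$ and run the learner on the corresponding pairs $(x_i,b_i)$. Let $h$ be its output and put $V:=\sum_ib_ih(x_i)+\eps T$. Definition \ref{def_learner}, applied to the empirical distribution of all $T$ pairs, gives \eqref{eq_cert}. Now let $b=\xi_{1:T}$ and condition on the indices. If $i$ was not drawn, then $\xi_i$ is independent of $h$ and the $i$-th summand has mean zero. The remaining summands contribute at most $m$. Theorem \ref{thm_main}(i) with $B=3T$ finishes the proof.
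\end{proof}

We can now answer the question raised in the introduction. Let $\sF_n$, $n\ge2$, be classes whose contexts are described by $n$ bits.

\begin{cor}\label{cor_equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] For all $n$ and $\eps\in(0,1]$, $\sF_n$ has a distribution-free learner of accuracy $\eps$ whose sample size, running time and evaluation time are polynomial in $n$ and $1/\eps$.
\item[(b)] For some $c>0$, there is a transductive predictor with running time polynomial in $n$ and $T$ such that $\E\Reg_T\le\mathrm{poly}(n)\,T^{1-c}$ for all contexts and adversaries.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (a) with $m\le(n/\eps)^a$, and put $\eps=nT^{-1/(a+1)}$. If $\eps\le1$, Corollary \ref{cor_pac} gives regret at most $(n+1)T^{a/(a+1)}+1$. Otherwise $\Reg_T\le2T\le2nT^{a/(a+1)}$.

The other direction is the usual online-to-batch argument. Given $T$ independent examples, draw $t$ uniformly. Let $h(x)$ be the prediction in round $t$ when $X_t$ is replaced by $x$. Since $(X_t,Y_t)$ is independent of the other examples, the expected correlation of $h$ is $T^{-1}\E\sum_sY_s\hat Y_s$. This is at least $\sup_f\E Y_1f(X_1)-\mathrm{poly}(n)\,T^{-c}$.
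\end{proof}

For a learner with accuracy $O(\sqrt{d/m})$, the choice $m\approx d^{1/3}T^{2/3}$ in Corollary \ref{cor_pac} gives regret $O(d^{1/3}T^{2/3})$. This is slower than the rate in Corollary \ref{cor_erm}. The next theorem shows that the loss cannot be avoided once $d\ge C\log T$, unless the number of calls is exponential in $d$.

\begin{thm}\label{thm_lower}
Let $d\ge1$, $T\ge64d$, $\sX=\{1,\dots,T\}$ and $X_t=t$. Consider a randomized predictor whose only access to $\sF$ consists of at most $Q$ calls to a learner, on samples of its own choice and of any size. Then there are a class $\sF$, a label sequence and a learner such that
\begin{itemize}
\item for every $m$, the learner is a distribution-free $(m,13\sqrt{d/m})$-learner,
\item $\E\Reg_T\ge d^{1/3}T^{2/3}-2QTe^{-d}$.
\end{itemize}
\end{thm}

\textbf{Example (Parities):} By \cite{kmv}, for every fixed $\eps>0$ the parities on $\{0,1\}^n$ have an improper distribution-free learner of accuracy $\eps$ with sample size $m$ and running time $2^{O(n/\log n)}$. For $T=\lceil m/\eps\rceil$, Corollary \ref{cor_pac} gives a transductive predictor with regret at most $2\eps T+1$ and total running time $2^{O(n/\log n)}$. Exponential weights over the class maintains $2^n$ weights.

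\subsection{Comparison with other batch-to-online conversions}

For a class of VC dimension $d$, the conversion in \cite{kk} has regret of order $T^{3/4}$, up to factors in $d$ and $\log T$. In \cite{cbs} and \cite{rss} the regret is of the order of the Rademacher complexity, and the technique of completing the sample with random labels is taken from there. These results are stated for exact ERM over $\sF$. Corollary \ref{cor_erm} recovers their order of regret, with more oracle calls, and extends it to $\sH\ne\sF$ and to errors $\eps T$ that grow with $T$.

The closest relative of Theorem \ref{thm_main} is the theorem of Cover \cite{cover}. In our notation, it gives regret $\E\,v(x,\xi_{1:T})$ provided that flipping one label changes $v$ by at most $2$. The semidefinite relaxations used in \cite{rs15} are of this type. Without this condition, it is not enough to clip Cover's predictions. To see this, let $\sF=\{1\}$, let $\tau$ be the first index with $b_\tau=-1$ (or $\tau=T$ if there is none), and put
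\[
v(b)=\sum_{t=1}^Tb_t+4+2\sum_{t=1}^{\tau}(-1)^tb_t .
\]
This certificate exceeds the optimum by at most $6$ and has mean $4$. On the labels $1,1,\dots,1$, Cover's predictions are $-1,3,-1,3,\dots$, so the clipped predictions have regret at least $T$. With the rule \eqref{def_z} and exact expectations, the regret is at most $4$.

Approximation oracles have been used for online linear optimization in \cite{kkl} and \cite{hhll}. The regret bounds there are at least of the order of $\sqrt T$ times the Euclidean diameter of the decision set. For a class restricted to $T$ contexts, the diameter is typically of order $\sqrt T$, and such bounds are trivial.

In the batch model, learning is known to be equivalent to distinguishing structured from random labels (cf.\ \cite{vadhan}, \cite{kl}). Theorem \ref{thm_main} is an online counterpart of that equivalence which loses nothing in the rate. The online agnostic boosting of \cite{bchm} also modifies labels in order to rescale predictions, but it starts from a weak learner which is already online.

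\section{A regret bound for smoothed contexts}\label{sec_smooth}

We now allow the adversary to influence the contexts.

\begin{assum}\label{ass_smooth}
There are a known $\sigma\in(0,1]$ and a distribution $\mu$, which the predictor can sample, with the following property. Conditionally on everything that happened before it is drawn, $X_t$ has a density with respect to $\mu$ which is at most $1/\sigma$.
\end{assum}

The future contexts can no longer be simulated. For exact ERM, one uses instead that an additional point with a random label can only increase the expected optimum (cf.\ \cite{bdgr}, \cite{hhsy}). A certificate has no such monotonicity, and the adversary may choose contexts at which it tends to increase. The predictor compensates for this by inserting artificial points at which the certificate tends to decrease.

\begin{thm}\label{thm_smooth}
Let Assumption \ref{ass_smooth} hold, let $n=\lceil4T/\sigma\rceil$ and let $V$ be a certificate of length $n$ and size $B$. For every $N\in\N$ there is a predictor which makes at most $2Nn$ calls to $V$ in total and satisfies
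\[
\E\Reg_T\le\E\,v(X'_{1:n},\xi_{1:n})+\frac{2Bn}{\sqrt N}+2,
\]
where $X_1',\dots,X_n'$ are independent with law $\mu$.
\end{thm}

The certificates from the proofs of Corollaries \ref{cor_erm} and \ref{cor_pac}, taken with length $n$, give the following bounds with polynomially many calls. An $(\sH,\alpha,\eps)$-oracle for a binary class $\sH$ of VC dimension $d\ge1$ yields
\[
\E\Reg_T=O\Big(\frac1\alpha\Big(\sqrt{\frac{dT}{\sigma}}+\frac{\eps T}{\sigma}\Big)\Big),
\]
and a distribution-free $(m,\eps)$-learner yields $\E\Reg_T\le\eps n+m+3$.

\begin{rem}
For an exact oracle, the first bound has the order obtained in \cite{bdgr} and \cite{hhsy} for Lipschitz losses, up to logarithms. For binary classification with an exact oracle, \cite{hhsy} has the better factor $\sigma^{-1/4}$, which we do not recover.
\end{rem}

\section{Independent contexts with unknown distribution}\label{sec_unknown}

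Many efficient agnostic learners work only for particular marginal distributions and therefore do not provide a certificate. In this section we convert these as well, using no contexts other than the observed ones.

\begin{assum}\label{ass_iid}
For every $t\ge0$, the contexts $X_{t+1},X_{t+2},\dots$ are independent of $\sA_t$ and of each other, with a common unknown law $\mu$.
\end{assum}

\subsection{Maximal inequalities}

Let $Z_t\in[-1,1]$ be any sequence adapted to $(\sA_t)$. Define the $\sA_{t-1}$-measurable random function $\eta_t:\sX\to[-1,1]$ by
\begin{equation}\label{def_eta}
\eta_t(X_t)=\E[Z_t\mid\sA_{t-1},X_t].
\end{equation}
A learner is an arbitrary, nonsmooth function of its sample, and the labels in that sample are dependent. We handle this by splitting empirical means into a martingale and a mean of one-step conditional expectations, as is done for nonsmooth classes of dependent data in \cite{pr}. The first lemma is the symmetrization inequality of \cite{rst} in the form we need.

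\begin{lem}\label{lem_symm}
Under Assumption \ref{ass_iid},
\[
\E\sup_{f\in\sF}\sum_{t=1}^T\Big\{Z_tf(X_t)-\int f\eta_t\,d\mu\Big\}\le2\Rad_T(\sF).
\]
\end{lem}

The second lemma says that a small random subsample of the past behaves like an independent sample with marginal $\mu$. A related statement for adaptively corrupted samples is proved in \cite{bv}.

\begin{lem}\label{lem_ustat}
Let Assumption \ref{ass_iid} hold. Let $g:(\sX\times\{\pm1\})^m\to[-1,1]$ be measurable, $c\in[0,1]$ and $n\ge2m$. Let $U$ be the average of
\[
g\big((X_{i_1},cZ_{i_1}),\dots,(X_{i_m},cZ_{i_m})\big)
\]
over all tuples of distinct indices in $\{1,\dots,n\}$, and put $\eta:=\frac cn\sum_{s=1}^n\eta_s$. Then
\[
\E\Big|U-\int g\big((x_1,\eta(x_1)),\dots,(x_m,\eta(x_m))\big)\,d\mu^{\otimes m}(x)\Big|\le\frac{4m^{3/2}}{\sqrt n}.
\]
\end{lem}

\subsection{Conversion of distribution-specific learners}

\begin{thm}\label{thm_unknown}
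Let Assumption \ref{ass_iid} hold. Suppose that an algorithm is an $(m,\eps)$-learner for every $D$ whose marginal on $\sX$ is $\mu$. Then there is a predictor, not depending on $\mu$, which calls this algorithm at most $2T$ times per round and satisfies, for every adversary,
\[
\E\Reg_T\le\eps T+2\Rad_T(\sF)+30\,m^{5/2}\sqrt T .
\]
\end{thm}

No predictor has worst-case regret below $\Rad_T(\sF)$. Apart from this unavoidable term, the average regret is at most $2\eps$ as soon as $T\ge900\,m^5/\eps^2$. Conversely, a predictor gives a learner as in the proof of Corollary \ref{cor_equiv}. Hence, if $\Rad_T(\sF)/T$ decays polynomially, online prediction with independent contexts and improper agnostic learning are polynomially equivalent for every family of marginal distributions.

\begin{rem}
With an exact ERM oracle, better rates are known in this model: $T^{3/4}$ in \cite{wss}, and $\sqrt T$ up to logarithms in \cite{buzaglo} and \cite{vbrs}, the last of which also covers smoothed contexts with unknown $\mu$. In \cite{okoroafor} the oracle may be approximate with tolerance at most one. Theorem \ref{thm_unknown} is weaker in the rate. In exchange, it needs neither properness nor any guarantee on empirical distributions.
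\end{rem}

\section{Conclusion}\label{sec_conclusion}

We have shown that properness and exact optimization are not needed to pass from batch learning to online prediction with adversarial labels. For contexts which are known or can be simulated, the regret is bounded by the mean of any certificate under random labels. This gives the minimax order from ERM at statistical accuracy, and the optimal black-box order $d^{1/3}T^{2/3}$ from a general agnostic learner. Smoothed contexts and unknown distributions are covered by two modifications of the method.

Two quantitative questions remain. For unknown $\mu$ we have proved a polynomial equivalence, and we do not know whether ERM at statistical accuracy allows regret of order $\sqrt{dT}$ there. Moreover, our predictors make polynomially many calls per round, whereas a constant number suffices for an exact oracle.

\section{Appendix}

\subsection{Proofs of Section \ref{sec_main}}

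\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) For deterministic $z_{1:t}\in[-1,1]^t$, put
\[
\Phi_t(x_{1:t},z_{1:t}):=\E\big[v\big(X_{1:T},(z_{1:t},0,\dots,0)\big)\,\big|\,X_{1:t}=x_{1:t}\big],
\]
and let $M_t:=\Phi_t(X_{1:t},Z_{1:t})$. Then $M_0=\E\,v(X_{1:T},\xi_{1:T})$, and the extension of \eqref{eq_cert} gives
\begin{equation}\label{eq_terminal}
M_T\ge\sup_{f\in\sF}\sum_{t=1}^TZ_tf(X_t).
\end{equation}
Since $\Phi_t$ is affine in $z_t$,
\[
M_t=\Phi_t\big(X_{1:t},(Z_{1:t-1},0)\big)+Z_tq_t,
\]
where
\[
q_t:=\tfrac12\Phi_t\big(X_{1:t},(Z_{1:t-1},1)\big)-\tfrac12\Phi_t\big(X_{1:t},(Z_{1:t-1},-1)\big).
\]
The labels $Z_{1:t-1}$ are $\sA_{t-1}$-measurable. By Assumption \ref{ass_sim}, the law of $X_t$ given $\sA_{t-1}$ is its law given $X_{1:t-1}$. Hence
\[
\E\big[\Phi_t\big(X_{1:t},(Z_{1:t-1},0)\big)\,\big|\,\sA_{t-1}\big]=M_{t-1},
\]
and summation yields
\begin{equation}\label{eq_telescope}
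\E\sum_{t=1}^TZ_tq_t=\E M_T-M_0 .
\end{equation}
Given $\sA_{t-1}$ and $X_t$, the variable $P_t$ is an average of $N$ independent variables in $[-B,B]$ with mean $q_t$. Thus $\E|P_t-q_t|\le B/\sqrt N$. Lemma \ref{lem_drop}, \eqref{eq_terminal} and $|Z_t|\le1$ imply the pathwise bound
\[
\Reg_T\le M_T-\sum_{t=1}^TZ_tq_t+\sum_{t=1}^T|P_t-q_t| .
\]
Taking expectations and inserting \eqref{eq_telescope} proves (i).

(ii) Run the predictor on the labels $b$ and return $V:=R+\sum_tb_t\hat Y_t$. The assumed regret bound is \eqref{eq_cert}. For $b=\xi_{1:T}$, the sign $\xi_t$ is independent of $\hat Y_t$, so the mean of $V$ is $R$.
\end{proof}

The lower bound uses the following estimate for a majority vote. We put $\sgn(0)=0$.

\begin{lem}\label{lem_majority}
Let $U$ be a sum of $n$ independent copies of a $\{-1,0,1\}$-valued variable with mean $w\ne0$ and second moment $\pi$. Then
\[
\rho:=\sgn(w)\,\E\,\sgn(U)\ge\frac{r}{1+r},\qquad r:=\frac{nw^2}{\pi}.
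\]
\end{lem}
\begin{proof}
We may assume $w>0$. Reversing all signs shows that $\IP(U=j)\ge\IP(U=-j)$ for $j\ge1$. Hence $\IP(U=j)-\IP(U=-j)=\tau_j\IP(|U|=j)$ with $\tau_j\in[0,1]$. By the Cauchy--Schwarz inequality and $\tau_j^2\le\tau_j$,
\[
n^2w^2=\Big(\sum_{j\ge1}j\tau_j\IP(|U|=j)\Big)^2\le\E U^2\sum_{j\ge1}\tau_j\IP(|U|=j)\le(n\pi+n^2w^2)\,\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Put $\gamma:=(d/T)^{1/3}\le1/4$. Let $y$ be uniform on $\{\pm1\}^T$. Given $y$, let $f_1,\dots,f_T$ be independent signs with $\E[f_i\mid y]=\gamma y_i$. We take $\sF=\{f\}$ and the labels $y$.

\underline{The learner.} On a sample of size $m=1$ it returns $0$. For $m\ge2$ it forms two disjoint parts of size $n=\lfloor m/2\rfloor$. Let $\hat w_i$ be the sum of the labels observed at the point $i$ in the first part, divided by $n$. Define $\hat w_i'$ in the same way from the second part. Put $\lambda:=\sqrt{dn}$ and
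\[
\varphi_i(a):=\frac1\lambda\log\big(\cosh(\lambda a)+\gamma y_i\sinh(\lambda a)\big),\qquad
W:=\sum_{i=1}^T\big\{\hat w_if_i-\varphi_i(\hat w_i)\big\}-\frac d\lambda .
\]
The learner returns $f$ if $W>0$, and the function $i\mapsto\sgn(\hat w_i')$ otherwise.

Note that $\lambda\varphi_i(a)=\log\E[e^{\lambda af_i}\mid y]$. Therefore $|\varphi_i'|\le1$, $0\le\varphi_i''\le\lambda$, and
\begin{equation}\label{eq_phi}
\varphi_i(a)\le\min\big\{|a|,\ \gamma|a|+\lambda a^2/2\big\}.
\end{equation}

\underline{Accuracy of the learner.} The case $m=1$ is trivial. Fix $y$, $f$ and a distribution $D$, and put $\pi_i:=D(i,1)+D(i,-1)$ and $w_i:=D(i,1)-D(i,-1)$. For $w_i\ne0$, let $\rho_i$ and $r_i$ be the quantities of Lemma \ref{lem_majority} for $U=n\hat w_i'$. For $w_i=0$, put $\rho_i=0$. The two parts of the sample are independent, so the expected loss in correlation relative to $f$ equals
\[
\Delta\cdot\IP(W\le0),\qquad\Delta:=\sum_iw_if_i-\sum_i\rho_i|w_i| .
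\]
We claim that
\begin{equation}\label{eq_claim}
\varphi_i(w_i)-\rho_i|w_i|\le\frac{2\lambda\pi_i}{n}+\sqrt{\frac{2\gamma^3\pi_i}{n}} .
\end{equation}
This is clear for $w_i=0$. Otherwise we use \eqref{eq_phi} and Lemma \ref{lem_majority} in three cases.
\begin{itemize}
\item If $\lambda|w_i|\ge1/2$, the left side is at most $(1-\rho_i)|w_i|\le\pi_i/(n|w_i|)\le2\lambda\pi_i/n$.
\item If $\lambda|w_i|<1/2$ and $r_i\ge1$, then $\rho_i\ge1/2\ge\gamma+\lambda|w_i|/2$, and the left side is nonpositive.
\item If $r_i<1$, then $\lambda w_i^2/2\le\lambda\pi_i/(2n)$ and $\rho_i\ge r_i/2$. The term $(\gamma-\rho_i)|w_i|$ is nonpositive unless $r_i<2\gamma$. In that case it is at most $\gamma\sqrt{2\gamma\pi_i/n}$.
\end{itemize}
This proves \eqref{eq_claim}. We have $\lambda/n=d/\lambda=\sqrt{d/n}$, $\sum_i\sqrt{\pi_i}\le\sqrt T$ and $\gamma^3T=d$. Moreover, $\E\varphi_i(\hat w_i)\le\varphi_i(w_i)+\lambda\pi_i/(2n)$ because $\varphi_i''\le\lambda$. Summing \eqref{eq_claim} over $i$ now gives
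\[
\E W\ge\Delta-\big(2+\sqrt2+\tfrac12+1\big)\sqrt{d/n}\ge\Delta-5\sqrt{d/n}.
\]
Changing one example changes $W$ by at most $4/n$. The bounded differences inequality for variances yields $\mathrm{Var}(W)\le4/n$. Since $n\ge m/3$, we conclude that
\[
\Delta\,\IP(W\le0)\le5\sqrt{d/n}+\E|W-\E W|\le7\sqrt{d/n}\le13\sqrt{d/m}.
\]
This holds for every realization of $(y,f)$.

\underline{The regret.} Consider a second run of the predictor with the same random numbers, in which every call is answered by $\sgn(\hat w')$, or by $0$ if $m=1$. In this run, $\hat Y_t$ is a function of $y_{1:t-1}$ and the random numbers, so $\E\sum_ty_t\hat Y_t=0$. Furthermore, the samples submitted in this run are independent of $f$ given $y$. For each of them, the definition of $\varphi_i$ gives $\E e^{\lambda W}=e^{-d}$, and thus $\IP(W>0)\le e^{-d}$.

The two runs coincide unless $W>0$ for one of these samples, which has probability at most $Qe^{-d}$. In the true run we therefore have $\E\sum_ty_t\hat Y_t\le2QTe^{-d}$, whereas $\E\sum_ty_tf_t=\gamma T=d^{1/3}T^{2/3}$. The asserted bound holds on average over $(y,f)$, and hence for some realization.
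\end{proof}

\subsection{Proofs of Section \ref{sec_smooth}}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
The predictor keeps a list $L=((u_1,z_1),\dots,(u_j,z_j))$, $j\le n$, which is initially empty. With independent $X_i'\sim\mu$, put
\[
\Phi(L):=\E\,v\big((u_{1:j},X'_{j+1:n}),(z_{1:j},0,\dots,0)\big).
\]
One call to $V$ gives an unbiased estimate of $\Phi(L)$. By \eqref{eq_cert},
\begin{equation}\label{eq_list}
\Phi(L)\ge\sup_{f\in\sF}\sum_{i=1}^jz_if(u_i).
\end{equation}
For $j<n$, let $L\oplus(u,z)$ be the list with $(u,z)$ appended. Since $\Phi$ is affine in the last label, we may write
\[
\Phi(L\oplus(u,z))-\Phi(L)=A_L(u)+z\,q_L(u).
\]
By the definition of $\Phi$, we have $\int A_L\,d\mu=0$. Hence the positive and negative parts of $A_L$ have the same integral, which we denote by $a_L$.

\underline{The predictor.} It performs at most $n$ steps. Each step starts with an independent coin toss. The step is \emph{real} with probability $\theta:=\sigma/(1+\sigma)$, and \emph{artificial} otherwise.
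\begin{itemize}
\item In a real step, the predictor receives the next context $X_t$. It computes $P_t$ as an average of $N$ independent unbiased estimates of $q_L(X_t)$ with values in $[-B,B]$. It announces $[P_t]$ and appends $(X_t,Z_t)$, where $Z_t$ is from \eqref{def_z}.
\item In an artificial step, it draws $u\sim\mu$ and computes an average $\hat A$ of $N$ independent unbiased estimates of $A_L(u)$ with values in $[-2B,2B]$. It appends $(u,0)$ if $\hat A<0$, and leaves $L$ unchanged otherwise.
\end{itemize}
Each step takes $2N$ calls. The procedure stops after $T$ real steps or after $n$ steps in total, whichever comes first. In any remaining round the prediction is $0$.

\underline{The drift.} Let $\Gamma:=\Phi(L)-\sum_tZ_tP_t$, where the sum runs over the rounds played so far. We condition on the history before a step. In a real step, $\Gamma$ changes by $A_L(X_t)+Z_t(q_L(X_t)-P_t)$. By Assumption \ref{ass_smooth}, this has mean at most
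\[
a_L/\sigma+B/\sqrt N .
\]
In an artificial step, $\Gamma$ changes by
\[
A_L(u)\mathbf 1_{\{\hat A<0\}}\le\min\{A_L(u),0\}+|\hat A-A_L(u)|,
\]
which has mean at most $-a_L+2B/\sqrt N$. Since $\theta/\sigma=1-\theta$, the terms involving $a_L$ cancel, and the expected change in a step is at most $2B/\sqrt N$. At termination, therefore,
\[
\E\Gamma\le\E\,v(X'_{1:n},\xi_{1:n})+2Bn/\sqrt N .
\]
By \eqref{eq_list} and Lemma \ref{lem_drop}, $\Gamma$ bounds the regret of the rounds played up to termination.

Further rounds remain only if fewer than $T$ of $n$ coins are real. Since $n\theta\ge2T$, Chernoff's inequality bounds the probability of this event by $e^{-T/4}$. These rounds thus add at most $Te^{-T/4}<2$ to the expected regret.
\end{proof}

\subsection{Proofs of Section \ref{sec_unknown}}

\begin{proof}[Proof of Lemma \ref{lem_symm}]
Let $X_s'\sim\mu$ be independent of each other and of everything else. Put $d_s(f):=Z_sf(X_s)-\int f\eta_s\,d\mu$ and
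\[
S_t:=\E\sup_{f\in\sF}\Big\{\sum_{s\le t}d_s(f)+2\sum_{s>t}\xi_sf(X_s')\Big\}.
\]
It suffices to show $S_t\le S_{t-1}$. Condition on $\sA_{t-1}$ and on $(\xi_s,X_s')_{s>t}$, and let $a(f)$ be the sum of all terms with $s\ne t$. Let $(\tilde X,\tilde Z)$ be a conditionally independent copy of $(X_t,Z_t)$. Jensen's inequality, symmetry and convexity of the supremum give
\begin{align*}
\E\sup_f\{a(f)+d_t(f)\}&\le\E\sup_f\big\{a(f)+\xi_t\big(Z_tf(X_t)-\tilde Zf(\tilde X)\big)\big\}\\
&\le\E\sup_f\{a(f)+2\xi_tZ_tf(X_t)\}.
\end{align*}
The mean over $\xi_t$ of the last supremum is an even convex function of $Z_t\in[-1,1]$. It can therefore only increase if $Z_t$ is replaced by $1$. Since $X_t$ has conditional law $\mu$, this proves $S_t\le S_{t-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_ustat}]
For $r=0,\dots,m$, define $U_r$ as follows. The first $r$ arguments of $g$ are $(X_{i_j},cZ_{i_j})$ and are averaged over distinct indices. The other arguments are $(x_j,\eta(x_j))$ and are integrated with respect to $\mu$. We have to bound $\E|U_m-U_0|$, so it suffices to show
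\begin{equation}\label{eq_hybrid}
\E|U_r-U_{r-1}|\le4\sqrt{m/n},\qquad r=1,\dots,m .
\end{equation}
Fix distinct indices $I=(i_1,\dots,i_{r-1})$ and points $x_{r+1},\dots,x_m$, and put $n':=n-r+1\ge n/2$. Let $G(x,z)$ denote $g$ as a function of its $r$-th argument, the others being as just described. Since $G$ is affine in $z$, the difference $U_r-U_{r-1}$ is the average, over $I$ and $x_{r+1},\dots,x_m$, of
\begin{equation}\label{eq_difference}
\frac1{n'}\sum_{s\notin I}G(X_s,cZ_s)-\frac1n\sum_{s=1}^n\int G(x,c\eta_s(x))\,d\mu(x).
\end{equation}
Replacing the second mean by the mean over $s\notin I$ changes \eqref{eq_difference} by at most $2m/n$.

The function $G$ is random. It depends on the contexts $X_I$ and on the $m-1$ labels of the other arguments, which may in turn depend on all $n$ rounds. For $b\in\{\pm1\}^{m-1}$, let $G_b$ be obtained by setting these labels equal to $b$. By \eqref{def_extension}, $G$ is a convex combination of the $G_b$. Hence the absolute value of \eqref{eq_difference} is at most
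\[
\frac{2m}n+\frac1{n'}\max_b\Big|\sum_{s\notin I}d_s^b\Big|,\qquad d_s^b:=G_b(X_s,cZ_s)-\int G_b(x,c\eta_s(x))\,d\mu(x).
\]
Each $G_b$ depends on the data only through $X_I$. Let $s\notin I$. The contexts $X_i$ with $i<s$ are $\sA_{s-1}$-measurable, and those with $i>s$ are independent of $\sA_s$. Together with \eqref{def_eta}, this shows
\[
\E[d_s^b\mid\sA_{s-1},X_I]=0 .
\]
Thus the $d_s^b$ are martingale differences for the filtration $\sA_s\vee\sigma(X_I)$, and each lies conditionally in an interval of length $2$. Hoeffding's lemma gives $\E\exp(\lambda\sum_{s\notin I}d_s^b)\le e^{\lambda^2n'/2}$ for all $\lambda\in\R$. The maximal inequality for $2^m$ sub-Gaussian variables, one for each $b$ and each sign, yields
\[
\E\max_b\Big|\sum_{s\notin I}d_s^b\Big|\le\sqrt{2n'm\log2}.
\]
Since $m/n\le1/2$, we obtain the bound $(\sqrt2+2\sqrt{\log2})\sqrt{m/n}\le4\sqrt{m/n}$. This is \eqref{eq_hybrid}.
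\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unknown}]
Put $k:=m+1$. Given $k$ labeled examples, order them at random, run the learner on the first $m$, and return $b\,h(x)$ for the last example $(x,b)$. Let $\kappa$ be the expected output. It is a symmetric function of its $k$ arguments with values in $[-1,1]$. For measurable $\eta:\sX\to[-1,1]$, put
\[
\Psi(\eta):=\int\kappa\big((x_1,\eta(x_1)),\dots,(x_k,\eta(x_k))\big)\,d\mu^{\otimes k}(x).
\]
This is the expected correlation achieved by the learner under the distribution with marginal $\mu$ and conditional label mean $\eta$. Consequently,
\begin{equation}\label{eq_psi}
\Psi(0)=0,\qquad\Psi(\eta)\ge\sup_{f\in\sF}\int f\eta\,d\mu-\eps .
\end{equation}
For a tuple $\zeta$ of $m$ examples, define $g_x(\zeta):=\frac12\kappa((x,1),\zeta)-\frac12\kappa((x,-1),\zeta)\in[-1,1]$, and put
\[
q_\eta(x):=k\int g_x\big((x_1,\eta(x_1)),\dots,(x_m,\eta(x_m))\big)\,d\mu^{\otimes m}.
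\]
The extension of $\kappa$ is affine in each label, and its mixed second derivatives in the labels are bounded by $1$. If $\eta$ and $\eta+u$ take values in $[-1,1]$, Taylor's formula and the symmetry of $\kappa$ give
\begin{equation}\label{eq_taylor}
\Psi(\eta+u)-\Psi(\eta)\le\int q_\eta u\,d\mu+\frac{k^2}2\|u\|_\infty^2 .
\end{equation}

\underline{The predictor.} For $t\le2m$, put $P_t=0$. For $t>2m$, let $n=t-1$ and $c=n/T$, and let $U_t$ be the statistic of Lemma \ref{lem_ustat} with $g=g_{X_t}$. Draw $m$ distinct past indices $i$, attach independent signs with means $cZ_i$ to the contexts $X_i$, and call the learner twice. This produces an unbiased estimate of $U_t$ with values in $[-1,1]$. Let $P_t$ be $k$ times the average of $T$ independent such estimates. In every round, announce $[P_t]$ and record $Z_t$ from \eqref{def_z}.

\underline{The regret.} Let $\eta_t$ be as in \eqref{def_eta}, and put $\bar\eta_t:=T^{-1}\sum_{s\le t}\eta_s$ and $q_t:=q_{\bar\eta_{t-1}}$. We sum \eqref{eq_taylor} with $\eta=\bar\eta_{t-1}$ and $u=\eta_t/T$ over $t$. With \eqref{eq_psi}, this gives
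\[
\sup_{f\in\sF}\sum_{t=1}^T\int f\eta_t\,d\mu-\eps T\le T\,\Psi(\bar\eta_T)\le\sum_{t=1}^T\int q_t\eta_t\,d\mu+\frac{k^2}2 .
\]
The function $q_t$ is $\sA_{t-1}$-measurable, so $\E\int q_t\eta_t\,d\mu=\E Z_tq_t(X_t)$. Lemmas \ref{lem_drop} and \ref{lem_symm} now yield
\begin{equation}\label{eq_final}
\E\Reg_T\le\eps T+2\Rad_T(\sF)+\frac{k^2}2+\sum_{t=1}^T\E|P_t-q_t(X_t)| .
\end{equation}
For $t\le2m$, the summand is at most $k$. For $t>2m$, the function $\eta$ in Lemma \ref{lem_ustat} equals $\bar\eta_{t-1}$. Since $X_t$ is independent of $\sA_{t-1}$, we may apply that lemma conditionally on $X_t$ and obtain
\[
\E|P_t-q_t(X_t)|\le\frac{k}{\sqrt T}+\frac{4km^{3/2}}{\sqrt{t-1}} .
\]
As $k\le2m$, the last two terms of \eqref{eq_final} add up to at most
\[
\frac{k^2}2+2mk+k\sqrt T+8km^{3/2}\sqrt T\le30\,m^{5/2}\sqrt T .\qedhere
\]
\end{proof}

\end{document}
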